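# Shifted inverse curvature flows in hyperbolic space: roundness for all powers, beyond horo-convexity, at the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wei and Zhou showed that horo-convex hypersurfaces of $\mathbb H^{n+1}$ expanding with speed $f(\lambda_1-1,\dots,\lambda_n-1)^{-p}$ become round when $0<p\le1$. For concave $f$ vanishing on the boundary of its cone, we prove roundness for every $p>0$. We also allow arbitrary convex curvature cones, with horo-convexity replaced by first-order conditions on the initial hypersurface. Finally, we find the leading term of the deviation from a sphere and show that the resulting rate is optimal.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and $p>0$. Let $\Gamma\subset\mathbb R^n$ be an open convex symmetric cone containing the positive cone $\Gamma_+$. We always assume:

**(F0)** $f\in C^\infty(\Gamma)$ is positive, symmetric and $1$-homogeneous, $\partial f/\partial\kappa_i>0$, and $f(1,\dots,1)=1$.

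The normalization only fixes the unit of time. Where stated, we also assume:

**(F1)** $f$ is concave and extends continuously by $0$ to $\partial\Gamma$.

Examples are the normalized functions $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_l)^{1/(k-l)}$, $l<k$, on the Gårding cone $\Gamma_k$.

Let $\Sigma=\partial\Omega\subset\mathbb H^{n+1}$ be a smooth closed connected embedded hypersurface, with $\Omega$ compact, outward normal $\nu$ and principal curvatures $\lambda_i$. Put $\kappa_i=\lambda_i-1$. We call $\Sigma$ *admissible* if $\kappa\in\Gamma$ everywhere, and *horo-convex* if $\kappa\in\Gamma_+$ everywhere. The shifted inverse curvature flow is
$$\partial_tX=f(\kappa)^{-p}\,\nu.\tag{1.1}$$
An admissible $\Sigma_0$ generates a unique smooth embedded admissible solution $\Sigma_t=\partial\Omega_t$ on a maximal interval $[0,T)$.

The radius of a spherical solution satisfies
$$\theta'=Q^p,\qquad Q=\tfrac12(e^{2\theta}-1),$$
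and blows up in finite time. By comparison, $T$ is at most the lifetime of an inscribed sphere. From now on $\theta(t)$ is the solution on $[0,T)$ that blows up at $T$. Put
$$\beta=p\Big(1+\frac2n\Big).$$

Call a solution **tame** if, for $t$ near $T$, it is a radial graph $r=u(\xi,t)$, $\xi\in\mathbb S^n$, about some fixed point, $u-\theta$ is bounded in every $C^m(\mathbb S^n)$, and $Q\kappa$ stays in a compact subset of $\Gamma$.

### 1.2 Previous results

Wang, Wei and Zhou [WWZ, Theorems 1.2 and 1.3] introduced (1.1). For $\Gamma=\Gamma_+$ they proved the following.

* **(K1)** If (F1) holds and $p>0$, the solution is tame.
* **(K2)** Let $0<p\le1$ and $f_*(\kappa)=f(\kappa_1^{-1},\dots,\kappa_n^{-1})^{-1}$. Assume that (F1) holds, or $f$ and $f_*$ are both concave, or $f_*$ satisfies (F1), or $n=2$. Then the solution is tame, and its radial function about a suitable point satisfies $|u-\theta|\le C_bQ^{-b}$ for every $b<\beta$.

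For $p>1$ they obtained no roundness, and they showed that the speed $(H-n)^{-p}$ can destroy horo-convexity.

To my knowledge these remain the best results on (1.1). The shifted flows of [ACW, HLW, Z] are constrained and stay in a bounded region. The reflection theory of [BEM] gives eventual star-shapedness and gradient bounds for general expanding flows in $\mathbb H^{n+1}$. It does not give roundness, which fails for the unshifted inverse mean curvature flow [HW].

### 1.3 New results

We prove the following conclusion.

> **(R)** There are a point $y\in\mathbb H^{n+1}$ and a spherical harmonic $Y$ of degree two such that, for $t$ near $T$, $\Sigma_t$ is a radial graph $u_y$ about $y$ and
> $$\big\|u_y-\theta-Q^{-\beta}Y\big\|_{C^m(\mathbb S^n)}\le C_{m,\gamma}\,Q^{-\beta-\gamma}\qquad\text{for all }m\text{ and all }\gamma<\min\{1,\beta\}.$$

It implies $Q\kappa_i=1+O(Q^{-\beta})$, so $\Sigma_t$ is eventually horo-convex. Since $Q^{-p}\sim2p(T-t)$, the Hausdorff distance from $\Sigma_t$ to the spherical solution about $y$ is $O\big((T-t)^{1+2/n}\big)$.

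Call $\Sigma$ **horo-star-shaped** if there is $o\in\operatorname{int}\Omega$ such that, with $r=d(o,\cdot)$,
$$\langle\partial_r,\nu\rangle>\tanh(r/2)\quad\text{on }\Sigma .$$
This says that $o$ lies inside every horoball tangent to $\Sigma$ with the same outward normal. A horo-convex domain lies in all these horoballs, so it has this property for every interior point (see also [SSY, §2.2]). The condition involves no curvature.

**Theorem 1.** *Assume (F1), and let $\Sigma_0$ be admissible. Then (R) holds in each of the following cases.*

* **(A)** *$\Gamma=\Gamma_+$ and $p>0$ is arbitrary.*
* **(B)** *$\Gamma$ is arbitrary, $0<p\le1$, and $\Sigma_0$ is horo-star-shaped.*
* **(C)** *$\Gamma$ and $p>0$ are arbitrary, and $\Sigma_0$ is a radial graph with $\frac\pi2\max|Du_0|<\min u_0$, where $D$ is the derivative on the unit sphere. This includes every horo-convex $\Sigma_0$ of inradius at least $2$.*
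* **(D)** *$\Gamma$ and $p>0$ are arbitrary, and $\Omega_0\subset B\subset\operatorname{int}\Omega_{t_1}$ for some closed ball $B$ and some $t_1<T$.*

**Theorem 2.** *Under (F0) alone, every tame solution satisfies (R). In particular, (R) holds in all cases of (K2).*

**Theorem 3.**

1. *Let $f$ satisfy (F1) with $p>0$ arbitrary, or let $(f,p)$ be as in (K2). If $u_0=r_0+\delta\xi_1\xi_2$ with $r_0>0$ and $\delta>0$ small, then $Y\ne0$. So the exponent $\beta$ cannot be increased.*
2. *For $n=2$ and $f=(H-2)/2$, there is a closed strictly convex surface with $H>2$ for which (R) fails for every $p>0$.*

Case (A) proves roundness in the whole range of (K1). Case (B) is a shifted analogue of the Euclidean theorem of Gerhardt [G] and Urbas [U]. By Theorem 3(2), its hypothesis cannot be replaced by ordinary star-shapedness, or even by convexity. Case (C) covers $(H-n)^{-p}$ with $p>1$. Condition (D) is also necessary for (R), so under (F1) every solution that exhausts $\mathbb H^{n+1}$ becomes round.

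For $p>1$, I make no claim about arbitrary small horo-convex initial data when $\Gamma\ne\Gamma_+$, nor about tameness for non-concave $f$.

**Methods and credit.** Reflection for curvature flows is due to Chow and Gulliver [CG]; for $\mathbb H^{n+1}$ see [AW, BEM]. The idea that monotone critical hyperplanes force limits to be symmetric appears in [HP] and [AW]. We apply it at infinity, where the limits are sections of the light cone. This replaces the curvature pinching in [WWZ] that requires $p\le1$.

The estimates for general cones use quotients in the style of Tso [T]. Their denominators are built from the function $W$ below, which for horo-convex hypersurfaces equals $e^{-s}$, with $s$ the horospherical support function of [ACW].

We use the standard maximum principles, Hopf's lemma, Krylov's $C^{2,\alpha}$ estimate for convex or concave uniformly parabolic equations, and Schauder theory [K, L]. Constants $c,C>0$ may depend on the solution but not on time.

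## 2. Preliminaries

### 2.1 Evolution equations

We use the hyperboloid model in Minkowski space, with origin $o=(1,0)$ and $X=(\cosh u,\sinh u\,\xi)$. Define
$$V=-\langle X,o\rangle=\cosh u,\qquad \chi=-\langle\nu,o\rangle=\sinh u\,\langle\partial_r,\nu\rangle,\qquad W=V-\chi .$$
Horo-star-shapedness about $o$ means $W<1$. Since $|\nabla V|^2=V^2-1-\chi^2$,
$$W(V+\chi)=1+|\nabla V|^2,\qquad W\ge\frac1{2V}.\tag{2.1}$$

Let $\hat h=h-g$, $F=f(\kappa)$, $\Psi=F^{-p}$ and $a^{ij}=pF^{-p-1}\dot F^{ij}$. Set
$$\Box=\partial_t-a^{ij}\nabla_i\nabla_j,\qquad \mathcal T=a^{ij}g_{ij},\qquad \mathcal K=a^{ij}(\hat h^2)_{ij}\ge0 .$$
Homogeneity gives $a^{ij}\hat h_{ij}=p\Psi$. From [WWZ, §3],
$$\Box\Psi=\mathcal K\Psi+2p\Psi^2,\tag{2.2}$$
$$\Box h_i^j=-\ddot\Psi(\nabla_i\hat h,\nabla^j\hat h)+\mathcal Kh_i^j-2\Psi\hat h_i^j-\big((p+1)\Psi+\mathcal T\big)(\hat h^2)_i^j.\tag{2.3}$$
These local identities do not use the signs of the $\kappa_i$.

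The relations $\nabla_i\nabla_jX=g_{ij}X-h_{ij}\nu$, $\nabla_i\nu=h_i^k\nabla_kX$ and $\partial_t\nu=\Psi X-\nabla\Psi$ give
$$\partial_tV=\chi\Psi,\quad \nabla^2V=Wg-\chi\hat h,\quad \partial_tW=-W\Psi+\langle\nabla\Psi,\nabla V\rangle,\quad\nabla_iW=-\hat h_i^k\nabla_kV .$$
By the Codazzi equation, $a^{ij}\nabla_i\nabla_jW=\langle\nabla\Psi,\nabla V\rangle-pW\Psi+\chi\mathcal K$. Hence
$$\Box V=(1+p)\chi\Psi-W\mathcal T,\qquad \Box W=(p-1)W\Psi-\chi\mathcal K.\tag{2.4}$$

Under (F1), concavity and homogeneity give $f(\kappa')\le\sum_if_i(\kappa)\kappa_i'$ for $\kappa,\kappa'\in\Gamma$. Taking either argument to be $(1,\dots,1)$ yields
$$\mathcal T\ge p\Psi/F,\qquad 0<f(\kappa)\le\tfrac1n\textstyle\sum_i\kappa_i.\tag{2.5}$$
In particular, the sets $\{\kappa\in\Gamma: f(\kappa)\ge c,\ \max_i\kappa_i\le C\}$ are compact subsets of $\Gamma$.

### 2.2 The rescaled equation

For a radial graph put
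$$v=\Big(1+\frac{|Du|^2}{\sinh^2u}\Big)^{1/2},\qquad\Theta=I-\frac{Du\otimes Du}{v^2\sinh^2u}.$$
Then $\chi=\sinh u/v$ and $|\nabla V|=|Du|/v$, and the flow is $u_t=v\Psi$. By the usual graph formula [WWZ, §2.3], the numbers $Q\kappa_i$ are the eigenvalues of
$$\mathcal B=Q\left[\Big(\frac{\coth u}{v}-1\Big)I+\frac{\coth u}{v^3\sinh^2u}Du\otimes Du-\frac{\Theta^{1/2}D^2u\,\Theta^{1/2}}{v\sinh^2u}\right].\tag{2.6}$$

Let $w=u-\theta$ and $\varepsilon=e^{-2\theta}$. Then
$$Q=\frac{1-\varepsilon}{2\varepsilon},\qquad\coth u=\frac{1+\varepsilon e^{-2w}}{1-\varepsilon e^{-2w}},\qquad\frac1{\sinh^2u}=\frac{4\varepsilon e^{-2w}}{(1-\varepsilon e^{-2w})^2}.$$
The bracket in (2.6) is smooth in $(D^2w,Dw,w,\varepsilon)$ and vanishes at $\varepsilon=0$. So $\mathcal B$ is smooth up to $\varepsilon=0$, where
$$\mathcal B=e^{-2w}\big[(1-|Dw|^2)I+2Dw\otimes Dw-2D^2w\big].\tag{2.7}$$
With $\theta$ as time variable, the flow becomes
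$$w_\theta=\mathcal G(D^2w,Dw,w,\varepsilon):=v\,f(\mathcal B)^{-p}-1.\tag{2.8}$$
The function $\mathcal G$ is defined where the eigenvalues of $\mathcal B$ lie in $\Gamma$. On compact subsets of this domain, including $\varepsilon=0$, the equation is smooth and uniformly parabolic.

### 2.3 Comparison

Suppose two solutions of (2.8), or of its version with $\varepsilon=0$, have $2$-jets in a compact subset of the domain. Then their difference $z$ solves a linear uniformly parabolic equation with bounded coefficients.

To see this, note that for fixed $(Dw,w,\varepsilon)$ the admissible Hessians form a convex set. Where $|z|+|Dz|$ is below a fixed threshold, the segment between the two jets therefore stays in a compact subset of the domain, and we integrate $d\mathcal G$ along it. Elsewhere we write the bounded function $z_\theta-\Delta z$ as $b\cdot Dz+cz$ with bounded $b,c$.

The same holds for solutions of (1.1) written as local graphs. By the strong maximum principle, two solutions that are strictly nested near a point cannot touch there for the first time.

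Consequently, if the $\Omega_t$ exhaust $\mathbb H^{n+1}$ and $y\in\Omega_t$, then
$$\min_{\Sigma_t}d(y,\cdot)\le\theta(t)\le\max_{\Sigma_t}d(y,\cdot).\tag{2.9}$$
Otherwise $\Omega_t$ would contain a spherical solution that blows up before $T$, or lie inside one that blows up after $T$.

## 3. Reflection

For $s\in\mathbb R$ and $e\in\mathbb S^n$, let
$$N=(\sinh s,\cosh s\,e),\qquad\Pi(s,e)=\{x\in\mathbb H^{n+1}:\langle x,N\rangle\ge0\}.$$
Every closed half-space has this form. Reflection in its boundary is $Rx=x-2\langle x,N\rangle N$. Call $\Pi$ **good** at time $t$ if $R(\Omega_t\cap\Pi)\subset\Omega_t$.

The next two lemmas are versions of results in [CG, AW, BEM].

**Lemma 3.1.** *A good half-space remains good.*

*Proof.* Let $\Pi$ be good at time $0$, and fix a small $\delta>0$. The speed is positive, so $\Omega_t\subset\operatorname{int}\Omega_{t+\delta}$. We claim that $R(\Omega_t\cap\Pi)\subset\operatorname{int}\Omega_{t+\delta}$ for $t<T-\delta$.

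This holds at $t=0$. Suppose it first fails at time $t_0$, at a point $x$. Then $x\notin\partial\Pi$, since otherwise $x\in\Omega_{t_0}$. So near $x$ the solutions $R\Sigma_t$ and $\Sigma_{t+\delta}$ are strictly nested for $t<t_0$ and touch at $t_0$. This contradicts §2.3. Now let $\delta\to0$. ∎

**Lemma 3.2.** *Let $\rho>0$, and suppose that all $\Pi(s,e)$ with $s\ge\rho$ are good at time $0$. This holds, for example, if $\Omega_0\subset\overline B_\rho(o)$. Then $|\nabla V|\le\sinh\rho$ on every $\Sigma_t$, and $W\le\cosh\rho$ wherever $u>\rho$.*

*Proof.* Where $u\le\rho$ we have $|\nabla V|\le\sinh u\le\sinh\rho$.

Let $x\in\Sigma_t$ have $u>\rho$, and put $\alpha=\arccos(\sinh\rho/\sinh u)$. Let $N\in T_x\mathbb H^{n+1}$ be a unit vector within angle $\alpha$ of $\partial_r$. The corresponding half-space has $x$ on its boundary, and
$$\sinh s=-\langle o,N\rangle=\sinh u\,\langle\partial_r,N\rangle\ge\sinh\rho .$$
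So it is good. This forces $\langle N,\nu\rangle\ge0$. Otherwise, for small $\eta>0$, the point $\exp_x(\eta N)$ would lie in $\Omega_t\cap\Pi$ while its mirror image lies outside $\Omega_t$.

Hence the angle between $\nu$ and $\partial_r$ is at most $\pi/2-\alpha$. Thus $\chi>0$ and $|\nabla V|\le\sinh u\cos\alpha=\sinh\rho$. Finally, (2.1) gives $W^2\le W(V+\chi)\le\cosh^2\rho$. ∎

**Lemma 3.3.** *If $\Sigma_0$ is a radial graph and $s>\frac\pi2\max|Du_0|$, then $\Pi(s,e)$ is good at time $0$.*

*Proof.* Let $x\in\Omega_0$ with $b=\langle x,N\rangle>0$. Let $(r,\xi)$ and $(r^*,\xi^*)$ be polar coordinates of $x$ and $Rx$, and let $\alpha\in[0,\pi]$ be the angle between $\xi$ and $\xi^*$. Put
$$A_\pm=\sinh\frac{r\pm r^*}2 .$$
The relation $\cosh r-\cosh r^*=2b\sinh s$ reads $A_+A_-=b\sinh s$. The relation $-\langle x,Rx\rangle=1+2b^2$ reads
$$b^2=A_+^2\sin^2\tfrac\alpha2+A_-^2\cos^2\tfrac\alpha2 .$$
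So $b\ge A_+\sin\frac\alpha2$, and
$$A_-\ge\sinh s\,\sin\tfrac\alpha2\ge\tfrac\alpha\pi\sinh s\ge\sinh\tfrac{\alpha s}{\pi}.$$
Therefore $r^*\le r-2s\alpha/\pi\le u_0(\xi)-\alpha\max|Du_0|\le u_0(\xi^*)$. This means $Rx\in\Omega_0$. ∎

## 4. Estimates for general cones

**Proposition 4.1.** *Assume (F1), and let $p>0$. If there is $o\in\operatorname{int}\Omega_0$ with*
$$\sup_{0\le t<T}\ \max_{\Sigma_t}W<V_0:=\min_{\Sigma_0}V,\tag{4.1}$$
*then the solution is tame.*

*Proof.* Write $2\delta=V_0-\sup W>0$.

**Step 1: gradient bound.** The domains increase, so $V\ge V_0$ at all times. Hence $\chi=V-W\ge(2\delta/V_0)V>0$. Every ray from $o$ therefore crosses $\Sigma_t$ transversally and exactly once. So $\Sigma_t$ is a radial graph, with $v=\sinh u/\chi\le C$.

Lemma 3.2 with $\rho=\max u_0$ gives $|\nabla V|\le C$. Using $|Du|=v|\nabla V|$ and (2.1), we get
$$|Du|\le C,\qquad\operatorname{osc}u\le C,\qquad W\le C/V.\tag{4.2}$$

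**Step 2: lower bound for $F$.** Fix $t_1<T$ and let $M=\max_{\Sigma_{t_1}}V$. On $[0,t_1]$ we have $V\le M$. The function
$$Z=V_0-W-\delta V/M$$
thus satisfies $\delta\le Z\le V_0$ and $Z\le\chi$. By (2.4), (2.1) and (2.5),
$$\Box Z=\chi\mathcal K-(p-1)W\Psi-\frac{\delta(1+p)\chi}{M}\Psi+\frac\delta MW\mathcal T\ \ge\ Z\mathcal K-C\Psi+\frac{\delta p}{2M^2F}\Psi ,$$
with $C$ independent of $t_1$.

Suppose $\Psi/Z$ attains its space-time maximum over $[0,t_1]$ at a positive time. There $\nabla\Psi/\Psi=\nabla Z/Z$, so (2.2) gives
$$0\le\Box\log\frac\Psi Z=\frac{\Box\Psi}{\Psi}-\frac{\Box Z}{Z}\le\Psi\Big(C-\frac{c}{M^2F}\Big).$$
Thus $\Psi\le CM^{2p}$ at that point. The same bound holds if the maximum is at time $0$, because $M\ge1$. Since $\delta\le Z\le V_0$, we get $\Psi\le CM^{2p}$ on $\Sigma_{t_1}$.

Also $\Box\Psi\ge0$, so $\min\Psi$ is nondecreasing. Together with (4.2), this gives
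$$cV^{-2}\le F\le C.\tag{4.3}$$

**Step 3: the largest curvature.** Let $k=\max_i\kappa_i$, which is positive by (2.5). On some time interval, let $\ell(t)$ be a smooth nondecreasing function with $V_0\le\ell(t)\le\min_{\Sigma_t}V$. Put
$$\tilde Z=1-W/\ell .$$
Then $2\delta/V_0\le\tilde Z\le1$ and $\tilde Z\le\chi/\ell$. By (2.4),
$$\Box\tilde Z\ge\tilde Z\mathcal K-pW\Psi/\ell .$$

Consider the locally Lipschitz function
$$G(t)=\max_{\Sigma_t}\log\frac{1+k}{\tilde Z}.$$
At a maximum point we use the usual device of replacing $1+k$ by the component of the Weingarten map along a parallel extension of a unit top eigenvector. Since $\Psi=F^{-p}$ is convex in $\hat h$, (2.3) gives
$$\Box(1+k)\le\mathcal K(1+k)-\mathcal Tk^2 .$$
As in Step 2, the gradient terms and the terms $\mathcal K$ cancel. By (2.5), for almost every $t$,
$$\frac{dG}{dt}\le\Psi\Big(-\frac{pk^2}{(1+k)F}+\frac{CW}{\ell}\Big),\tag{4.4}$$
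with the right side evaluated at a maximum point.

First take $\ell=V_0$. Since $F$ and $W$ are bounded, the right side is negative when $G$ is large. So $k\le C$ on $[0,T)$.

**Step 4: expansion to infinity.** Suppose $u$ were bounded. By (4.3) and Step 3, $\kappa$ would stay in a compact subset of $\Gamma$, and $u$ would be bounded in $C^2$. The equation $u_t=vF^{-p}$ would be uniformly parabolic, and it is convex in $D^2u$. The Krylov and Schauder estimates would bound all derivatives, and the solution would extend past $T$.

Hence $\max u\to\infty$. By (4.2) and (2.9),
$$|u-\theta|\le C.\tag{4.5}$$

**Step 5: upper bound for $QF$.** This step follows [WWZ, §5.2]. Let $j=2p+1$. By (2.4), $\Box V^j\le j(1+p)\Psi V^j$. If $e^\theta\Psi/V^j$ attains its minimum over $[0,t_1]$ at a positive time, then at that point
$$0\ge\theta'+\frac{\Box\Psi}\Psi-\frac{\Box V^j}{V^j}\ge Q^p-j(1+p)\Psi .$$
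By (4.5), the minimum is therefore bounded below by a positive constant independent of $t_1$. Combining this with (4.3) and (4.5) gives
$$c\le QF\le C.\tag{4.6}$$

**Step 6: upper bound for $Qk$.** For $t$ near $T$ we may take $\ell=c_0e^\theta$ in Step 3, with $c_0$ small. Then $W/\ell\le C/Q$, so $G\le k+C/Q$ at a maximum point. By (4.4), (4.6) and $k\le C$,
$$\frac{dG}{d\theta}\le-cQk^2+\frac CQ .$$
Since $dQ/d\theta=2Q+1$, we obtain
$$\frac{d}{d\theta}(QG)\le C\,QG-c\,(QG-C)_+^2+C .$$
So $QG$ is bounded. As $\log(1+k)\le G$ everywhere, $Qk\le C$.

Together with (4.6), this keeps $Q\kappa$ in a compact subset of $\Gamma$. By (2.6), (4.2) and (4.5), $w$ is bounded in $C^2$. Equation (2.8) is therefore uniformly parabolic, and it is convex in $D^2w$. The Krylov and Schauder estimates on unit $\theta$-intervals bound $w$ in every $C^m$. ∎

**Proof of Theorem 1, assuming Theorem 2.** It suffices to verify (4.1).

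(A) Each $\Sigma_t$ is horo-convex, so $W<1<V_0$ for any $o\in\operatorname{int}\Omega_0$.

(B) As long as $W<1$ we have $\chi>0$. Since $p\le1$, (2.4) then gives $\Box W\le0$. So $W\le\max_{\Sigma_0}W<1<V_0$ at all times.

(C) Choose $\rho$ with $\frac\pi2\max|Du_0|<\rho<\min u_0$. Lemmas 3.3 and 3.2 give $W\le\cosh\rho<V_0$.

Now let $\Sigma_0$ be horo-convex, with a largest inscribed ball $B_r(o)$ and $r\ge2$. Borisenko and Miquel [BM] proved that $u_0\le r+\log2$. Hence $V+\chi\le2e^r$. The ball $B_r(o)$ lies in each tangent horoball $\{x:-\langle x,X-\nu\rangle\le1\}$, so $W\le e^{-r}$. By (2.1), $|\nabla V|\le1$, and thus
$$|Du_0|^2\le v^2\le1+|Du_0|^2/\sinh^22 .$$
Since $\sinh^22>13$, we get $\frac\pi2|Du_0|\le\frac\pi2\sqrt{13/12}<2\le\min u_0$.

(D) Write $B=\overline B_\rho(o)$. For $t\ge t_1$, Lemma 3.2 gives $W\le\cosh\rho<\min_{\Sigma_{t_1}}V$. So (4.1) holds for the flow restarted at $t_1$. ∎

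## 5. Tame solutions become round

In Sections 5 and 6 we assume only (F0) and tameness. By (2.8), all derivatives of $w$ in $(\xi,\theta)$ are bounded for large $\theta$.

**Lemma 5.1.** *Let $\tau$ range over a compact set of isometries. For large $\theta$, $\tau\Sigma_t$ is a radial graph about $o$. Its radial function minus $\theta$ is bounded, with all derivatives in $(\tau,\xi,\theta)$. In particular, tameness does not depend on the centre.*

*Proof.* In Minkowski space,
$$2e^{-\theta}X=e^{w}(1,\xi)+\varepsilon e^{-w}(1,-\xi).\tag{5.1}$$
Let $(P_0,\bar P)$ be the image of this vector under the linear map $\tau$. The polar coordinates $(u',\xi')$ of $\tau X$ satisfy
$$\xi'=\bar P/|\bar P|,\qquad e^{u'-\theta}=\tfrac12(P_0+|\bar P|).$$
For large $\theta$, both $P_0$ and $|\bar P|$ lie between positive constants. The map $\xi\mapsto\xi'$ differs by $O(\varepsilon)$, with all derivatives, from the Möbius diffeomorphism of $\mathbb S^n$ induced by $\tau$. It is therefore a diffeomorphism whose inverse has bounded derivatives, also in the parameters. ∎

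**Proposition 5.2.** *There is a point $y$ such that $u_y-\theta\to0$ in $C^\infty(\mathbb S^n)$.*

*Proof.* **Step 1: critical hyperplanes.** Choose $\rho$ with $\Omega_0\subset\overline B_\rho(o)$. For $e\in\mathbb S^n$ define
$$s_e(\theta)=\inf\{s:\Pi(s',e)\text{ is good at time }\theta\text{ for all }s'\ge s\}.$$
By Lemma 3.1, $s_e$ is nonincreasing and at most $\rho$.

It is also at least $-\rho$. Indeed, if $\Pi(s,e)$ is good and $s<-\rho$, then the opposite half-space $\Pi(-s,-e)$ is good too. So $\Omega_t$ is symmetric in $\partial\Pi(s,e)$. This cannot hold for two values of $s$, since the compact set $\Omega_t$ would then be invariant under a translation.

Hence $s_e^*=\lim_{\theta\to\infty}s_e(\theta)$ exists. Let $R_e$ be the reflection in $\partial\Pi(s_e^*,e)$.

**Step 2: every limit is symmetric.** Let $\theta_j\to\infty$ be any sequence along which $w(\cdot,\theta_j)$ converges smoothly, to $w_\infty$ say. By (5.1), the sets $2e^{-\theta_j}\Sigma_{t(\theta_j)}$ converge in Minkowski space to
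$$\mathcal C=\{e^{w_\infty(\xi)}(1,\xi):\xi\in\mathbb S^n\}.$$
We claim that $R_e\,\mathcal C=\mathcal C$ for every $e$.

Fix $e$. Let $\tau_s$ be the translation by $s$ along the geodesic through $o$ in direction $e$, so that $\Pi(s,e)=\tau_s\Pi(0,e)$. Let $w^s+\theta$ be the radial function of $\tau_s^{-1}\Sigma_t$, and put
$$z^s(\xi,\theta)=w^s\big(\xi-2(\xi\cdot e)e,\theta\big)-w^s(\xi,\theta).$$
Then $\Pi(s,e)$ is good exactly when $z^s\ge0$ on the hemisphere $\mathbb S_+=\{\xi\cdot e\ge0\}$. Also $z^s=0$ on $\partial\mathbb S_+$.

By Lemma 5.1, along a subsequence $w^s(\xi,\theta_j+\vartheta)$ converges smoothly in
$$(s,\xi,\vartheta)\in[-\rho-1,\rho+1]\times\mathbb S^n\times[-1,0].$$
For each $s$, the limit and its reflection solve (2.8) with $\varepsilon=0$, with jets in a compact subset of the domain.

Let $z_\infty(\xi,\vartheta)$ be the limit of $z^{s}(\xi,\theta_j+\vartheta)$ at $s=s_e^*$. For $s>s_e^*$ the half-space $\Pi(s,e)$ is eventually good. Letting $s\downarrow s_e^*$ gives $z_\infty\ge0$ on $\mathbb S_+\times[-1,0]$. By §2.3, $z_\infty$ solves a linear uniformly parabolic equation with bounded coefficients.

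Suppose $z_\infty(\cdot,0)\not\equiv0$. By the strong maximum principle, $z_\infty$ is positive in the open hemisphere for $\vartheta$ near $0$. Hopf's lemma then gives
$$z_\infty(\xi,0)\ge2c\,\xi\cdot e\quad\text{on }\mathbb S_+$$
for some $c>0$. The convergence is smooth and all the $z^s$ vanish on the equator. So there is $\eta>0$ such that, for large $j$,
$$z^s(\xi,\theta_j)\ge c\,\xi\cdot e\quad\text{on }\mathbb S_+\qquad\text{whenever }|s-s_e^*|\le\eta .$$
For large $j$ we also have $s_e(\theta_j)<s_e^*+\eta$. Together these give $s_e(\theta_j)\le s_e^*-\eta$, which contradicts $s_e\ge s_e^*$.

Thus $z_\infty(\cdot,0)\equiv0$. This says that $\tau_{s_e^*}^{-1}\mathcal C$ is invariant under the reflection in $\partial\Pi(0,e)$, and the claim follows.

**Step 3: the centre.** The convex hull of $\mathcal C\cup\{0\}$ is a convex body with nonempty interior in the solid future light cone. Its centroid is thus future timelike, and is fixed by every linear map $R_e$. Normalizing the centroid gives a point $y=(y_0,\bar y)\in\mathbb H^{n+1}$ on all the hyperplanes $\partial\Pi(s_e^*,e)$. That is,
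$$\tanh s_e^*=\bar y\cdot e/y_0\qquad\text{for all }e .$$

This identity shows that $y$ does not depend on the sequence $\theta_j$. It also shows that every hyperplane through $y$ is one of the $\partial\Pi(s_e^*,e)$. So $\mathcal C$ is invariant under all reflections fixing $y$.

Take $y$ as origin. Then $u_y-\theta$ converges along $\theta_j$ to a constant, which is $0$ by (2.9). Every sequence of times tending to $T$ has such a subsequence. By the bounds of Lemma 5.1, $u_y-\theta\to0$ in $C^\infty$. ∎

## 6. The expansion: proof of Theorem 2

Take $y$ as origin, so that $w\to0$ in $C^\infty$. By (2.7), the linearization of $\mathcal G$ at $w=0$, $\varepsilon=0$ is
$$L=\frac{2p}n(\Delta+n).$$
Put $\mu=2\beta$. On spherical harmonics of degrees $0,1,2$, the eigenvalues of $L$ are $2p,\ 0,\ -\mu$. In higher degrees they are at most $-4p(n+3)/n<-2\mu$. Below, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\mathbb S^n)$, and primes denote $d/d\theta$.

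**Removing degree one.** For small $a\in\mathbb R^{n+1}$, let $\theta+S_a$ be the radial function of the sphere of radius $\theta$ centred at $(\sqrt{1+|a|^2},a)$. It is determined by
$$\big(\sqrt{1+|a|^2}-a\cdot\xi\big)e^{S_a}+\varepsilon\big(\sqrt{1+|a|^2}+a\cdot\xi\big)e^{-S_a}=1+\varepsilon .$$
So $S_a$ is smooth in $(a,\xi,\varepsilon)$ up to $\varepsilon=0$, with $S_0=0$ and $\partial_aS_a|_{a=0}=\xi$. For fixed $a$ it solves (2.8).

By the implicit function theorem, for large $\theta$ there is a smooth $a(\theta)\to0$ such that
$$z=w-S_{a(\theta)}$$
is orthogonal to $\xi_1,\dots,\xi_{n+1}$. Subtracting the equations for $w$ and $S_a$ gives
$$z'=Lz+\mathcal R,\qquad\mathcal R=\mathcal Ez-\partial_aS_a\cdot a'.\tag{6.1}$$
Here $L+\mathcal E$ is the average of the linearization of $\mathcal G$ over the segment from $S_a$ to $w$. So $\mathcal E$ is a linear second-order operator whose coefficients have $C^2$ norm at most $C\omega$, where
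$$\omega=\varepsilon+|a|+\|z\|_{C^4}\to0 .$$

Pair (6.1) with $\xi_i$. The terms $z'$ and $Lz$ contribute nothing. Integration by parts gives $|(\mathcal Ez,\xi_i)|\le C\omega\|z\|$. The matrix $(\partial_{a_j}S_a,\xi_i)$ is uniformly invertible. Hence
$$|a'|\le C\omega\|z\|.\tag{6.2}$$

**Removing degree zero.** We use an elementary argument of Merle–Zaag type [MZ]. Write $z=z_0+z_-$, where $z_0$ is constant on $\mathbb S^n$ and $z_-$ contains the degrees at least two. Then
$$-(Lz_-,z_-)\ge\mu\|z_-\|^2,\qquad-(Lz_-,z_-)\ge c\|z_-\|_{H^1}^2 .$$
Integration by parts and (6.2) give
$$|(\mathcal R,z_0)|\le C\omega\|z\|^2,\qquad|(\mathcal R,z_-)|\le C\omega\big(\|z_0\|^2-(Lz_-,z_-)\big).$$
Therefore, for large $\theta$,
$$(\|z_0\|^2)'\ge4p\|z_0\|^2-C\omega\|z\|^2,\qquad(\|z_-\|^2)'\le-2\mu\|z_-\|^2+C\omega\|z\|^2 .$$
So $\|z_0\|^2-\|z_-\|^2$ is eventually nondecreasing. It tends to $0$, and hence is eventually nonpositive. It follows that
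$$\|z\|^2\le2\|z_-\|^2,\qquad(\|z_-\|^2)'\le-(2\mu-C\omega)\|z_-\|^2.\tag{6.3}$$

**The leading term.** Write $O^*(e^{-b\theta})$ for a quantity that is $O(e^{-b'\theta})$ for every $b'<b$. If a family of functions is bounded in every $C^m$ and is $O^*(e^{-b\theta})$ in $L^2$, then by interpolation it is $O^*(e^{-b\theta})$ in every $C^m$.

By (6.3), $z=O^*(e^{-\mu\theta})$ in every $C^m$. Integrating (6.2) from infinity gives $a=O^*(e^{-\mu\theta})$. Thus $\omega=O^*(e^{-\eta_0\theta})$, where $\eta_0=\min\{2,\mu\}$. Inserting this into (6.1) and (6.2), we find
$$\|\mathcal R\|+|a|=O^*(e^{-(\mu+\eta_0)\theta}).$$

Now split (6.1) by degree.

* The equation $z_0'=2pz_0+\mathcal R_0$, integrated from infinity, gives $z_0=O^*(e^{-(\mu+\eta_0)\theta})$.
* The equation $(e^{\mu\theta}z_2)'=e^{\mu\theta}\mathcal R_2$ gives $e^{\mu\theta}z_2=\tilde Y+O^*(e^{-\eta_0\theta})$ for some harmonic $\tilde Y$ of degree two.
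* The inequality $\|z_{\ge3}\|'\le-2\mu\|z_{\ge3}\|+\|\mathcal R\|$ gives $\|z_{\ge3}\|=O^*(e^{-(\mu+\eta_0)\theta})$.

Since $S_a=O(|a|)$, we conclude that
$$w-e^{-\mu\theta}\tilde Y=O^*(e^{-(\mu+\eta_0)\theta})$$
in $L^2$, and hence in every $C^m$. Finally, $Q^{-\beta}=2^\beta e^{-\mu\theta}(1+O(\varepsilon))$. This is (R) with $Y=2^{-\beta}\tilde Y$. Theorems 2 and 1 are proved. ∎

## 7. Sharpness: proof of Theorem 3

### 7.1 The rate is attained

For small $\delta$, the initial hypersurface is horo-convex and satisfies (C). In the cases considered, the solution is therefore a radial graph about $o$ at all times, and it satisfies (R).

By uniqueness, the solution is invariant under $\xi\mapsto-\xi$ and under the simultaneous sign change of $\xi_1$ and $\xi_2$. The centre $y$ in (R) is unique, so the first symmetry gives $y=o$. Put
$$z(\xi,\theta)=w(\xi_1,\xi_2,\dots,\theta)-w(-\xi_1,\xi_2,\dots,\theta).$$
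By the second symmetry, $z$ vanishes on the boundary of $\Lambda=\{\xi_1>0,\ \xi_2>0\}$. It is initially positive in $\Lambda$, and it stays positive there by §2.3. For large $\theta$ it solves $z_\theta=(L+\mathcal E_1)z$, where the coefficients of $\mathcal E_1$ tend uniformly to $0$.

Suppose $Y=0$. Then (R) gives $z=O(e^{-(\mu+2\eta)\theta})$ for some $\eta>0$.

The function $\xi_1\xi_2$ is a positive Dirichlet eigenfunction of $-L$ on $\Lambda$, so the first Dirichlet eigenvalue there is $\mu$. Exhausting $\Lambda$, choose a smooth connected $U\Subset\Lambda$ with first eigenvalue $\mu_U$, and a number $q\in(1,2)$, such that
$$\tilde\mu:=q\mu_U+2p(q-1)<\mu+\eta .$$
Let $\phi>0$ be the first eigenfunction of $U$. Then
$$L\phi^q=-\tilde\mu\,\phi^q+\tfrac{2p}nq(q-1)\phi^{q-2}|D\phi|^2 .$$
By Hopf's lemma, $\phi^2+|D\phi|^2\ge c$ on $\overline U$. So $(L+\mu+\eta)\phi^q\ge c\,\phi^{q-2}$ in $U$, whereas $|\mathcal E_1\phi^q|\le o(1)\phi^{q-2}$.

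Thus $e^{-(\mu+\eta)\theta}\phi^q$ is a subsolution for large $\theta$, and it vanishes on $\partial U$. The maximum principle gives $z\ge c\,e^{-(\mu+\eta)\theta}\phi^q$ in $U$. This contradicts the decay of $z$, so $Y\neq0$. ∎

### 7.2 Convexity is not enough

Let $n=2$ and $\mathcal A(E)=|\partial E|-2\operatorname{Vol}(E)$. If (R) holds, the surfaces $\Sigma_t$ foliate the exterior of $\Omega_0$. Their unit normal field satisfies $\operatorname{div}\nu=H>2$. The divergence theorem then gives
$$\mathcal A(E)\ge\mathcal A(\Omega_0)\quad\text{for every smooth compact }E\supset\Omega_0.\tag{7.1}$$
We construct a strictly convex $\Omega_0$ with $H>2$ that violates (7.1).

About a geodesic, the hyperbolic metric is $dr^2+\cosh^2r\,ds^2+\sinh^2r\,d\varphi^2$. Consider tubes $\{r\le r(s)\}$ with
$$r(s)=-\log\delta+g(\delta s),$$
where $g$ is smooth and constant near $\pm\infty$. Their principal curvatures tend uniformly to $1$ as $\delta\to0$. The density of $\mathcal A$ with respect to $ds$ is
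$$2\pi\Big(\sinh r\sqrt{\cosh^2r+r'^2}-\sinh^2r\Big)=\pi+\pi\delta^2\big(g'^2-e^{-2g}\big)+\delta^4P(g,g',\delta^2),\tag{7.2}$$
with $P$ smooth. Taking the first variation gives
$$(H-2)\sinh r\cosh r=\delta^2(e^{-2g}-g'')+O(\delta^4).\tag{7.3}$$

The function $g_0(x)=\log\cosh x$ solves $g_0''=e^{-2g_0}$. So it is a critical point of
$$J(g)=\int_{-b}^b(g'^2-e^{-2g})\,dx .$$
The second variation at $g_0$ is $2\int(\psi'^2-2\psi^2/\cosh^2x)\,dx$. For large $b$, this is negative for a wide cutoff function $\psi\ge0$ supported in $(-b,b)$. After multiplying $\psi$ by a small positive constant, we have $J(g_0+\psi)<J(g_0)$.

Let $\zeta$ be an even compactly supported cutoff that equals $1$ on $[-b,b]$ and is nonincreasing in $|x|$. Define $g$ by $g(0)=-c$ and $g'=\zeta g_0'$. For small $c>0$ we still have $J(g+\psi)<J(g)$. Moreover $g\le g_0-c$, so
$$g''\le g_0''=e^{-2g_0}<e^{-2g}.$$
This inequality is uniform, because $g$ is constant near $\pm\infty$.

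Fix $\delta$ small. The tube defined by $g$ has positive principal curvatures, and $H>2$ by (7.3). By (7.2), replacing $g$ by $g+\psi$ enlarges the tube on a compact set and strictly decreases $\mathcal A$.

Far out, the tube has constant radius. Close each end there with a hemisphere of the same radius. The junctions are $C^{1,1}$, and on both sides the principal curvatures are positive and $H>2$. For fixed $(r,r')$, these conditions are strict affine inequalities in $r''$. They therefore survive a sufficiently fine local mollification of the profile.

The result is a smooth closed strictly convex surface with $H>2$ that violates (7.1). ∎
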